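\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\op}{\triangleleft}

\begin{document}
\begin{frontmatter}
\title{Set-theoretic solutions of the Yang-Baxter equation and the parameters of their $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of parameters of the monomial $R$-matrices supported on an arbitrary finite set-theoretic solution of the quantum Yang-Baxter equation, up to equivalence of their braid group representations. We show that every finite involutive solution other than the identity map carries a non-trivial unitary braided vector space of set-theoretic type. This removes the non-degeneracy, multipermutation, retraction and nilpotency hypotheses from a theorem of Agata and Alicja Smoktunowicz, and answers their question. For non-degenerate solutions we also find the number of parameters up to diagonal similarity. More generally, we compute all Betti numbers of their Yang-Baxter homology and restrict its torsion, with a sharp bound in the involutive case.
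\end{abstract}
\end{frontmatter}

\section{Introduction}

An invertible operator $R$ on $V\otimes V$ is an $R$-matrix if it satisfies the quantum Yang-Baxter equation (QYBE)
\[(R\otimes I)(I\otimes R)(R\otimes I)=(I\otimes R)(R\otimes I)(I\otimes R).\]
It then defines a representation of the braid group on each $V^{\otimes n}$. We study $R$-matrices of the form
\[R_d(x\otimes y)=d(x,y)\,\sigma_x(y)\otimes\tau_y(x),\]
where $r(x,y)=(\sigma_x(y),\tau_y(x))$ is a set-theoretic solution on a finite basis $X$ of $V$ and $d:X\times X\to\C^*$. We call such a function $d$ a \emph{weight}. These are the braided vector spaces of set-theoretic type of \cite{AG}. They form one of the three sources in the conjectural classification of unitary $R$-matrices by Galindo and Rowell \cite{GR}.

In \cite{SS}, A.~and A.~Smoktunowicz related indecomposable solutions to one-generator braces, and used this to prove the following theorem \cite[Section 7]{SS}. Let $(X,r)$ be a non-degenerate involutive solution with $|X|>1$ and of finite multipermutation level, which is the retraction of a finite solution with nilpotent permutation group. Then $(X,r)$ has a non-trivial weight. They asked whether finite multipermutation level is enough. Their correspondence with braces has since been extended by Rump \cite{Rump} and Castelli \cite{Castelli}. Here we strengthen the theorem on $R$-matrices in three ways.

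First, we replace existence by an exact count, valid for every finite solution. We define a partition of $X\times X$ into \emph{sectors}. Theorem \ref{general} says that, up to equivalence of braid group representations and a finite ambiguity, the matrices $R_d$ have exactly one free parameter for each sector.

Second, a finite involutive solution, degenerate or not, has a non-trivial weight if and only if $r\neq\mathrm{id}$ (Theorem \ref{involutive}). This answers the question above.

Third, for non-degenerate solutions, involutive or not, we count parameters up to diagonal similarity, which is the finer relation used in \cite{SS}. The count is the case $n=2$ of Theorem \ref{betti}: the $n$-th Betti number of the Yang-Baxter homology is the number of orbits of the permutation group on $n$-tuples of orbits of the derived rack. Theorem \ref{torsion} restricts the torsion. In particular, every weight of a non-degenerate involutive solution with permutation group $\G$ is diagonally similar to an explicit $\G$-invariant weight times a weight whose values are $|\G|$-th roots of unity.

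The closest earlier results concern special families. For racks, the Betti numbers and the possible torsion primes were found by Etingof and Gra\~na \cite{EG}, following lower bounds in \cite{CJKS}. For cyclic solutions, Liang, Wang and Yang \cite{LWY} found the Betti numbers and estimated the torsion, following \cite{PVY}. Theorem \ref{betti} contains both computations of the Betti numbers of the full Yang-Baxter complex. Lebed \cite{Lebed} lists as an open problem the relation between the cohomology of a solution and that of its derived rack. Theorem \ref{betti} gives this relation for finite non-degenerate solutions and trivial coefficients of characteristic zero. Weights with a parameter on the fixed pairs of a non-degenerate involutive solution occur in Shi's work on Nichols algebras \cite{Shi}.

Section \ref{back} contains background information. Sections \ref{all}, \ref{inv} and \ref{nondeg} treat arbitrary, involutive and non-degenerate solutions respectively. Section \ref{ex} gives examples. They show that the torsion bound for involutive solutions is attained, and that the count up to diagonal similarity fails without non-degeneracy.

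\section{Background information}\label{back}

\subsection{Set-theoretic solutions}

A \emph{solution} $(X,r)$ is a finite non-empty set with a bijection $r$ of $X\times X$ such that $r_1r_2r_1=r_2r_1r_2$. Here $r_i$ applies $r$ to the letters $i,i+1$ of a word, and maps are composed from right to left. The solution is \emph{involutive} if $r^2=\mathrm{id}$, and \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are bijective. Neither property is assumed unless stated.

For $w\in X^n$ and $z\in X$, define words $w^z,{}^zw\in X^n$ and letters ${}^wz,z^w$ by
\[r_1\cdots r_n(w,z)=({}^wz,w^z),\qquad r_n\cdots r_1(z,w)=({}^zw,z^w).\]
The braid relations give, for $i<n$,
\begin{equation}\label{slide}
(r_1\cdots r_n)r_i=r_{i+1}(r_1\cdots r_n),\qquad\text{and hence}\qquad (r_iw)^z=r_i(w^z).
\end{equation}

\subsection{Weights and Yang-Baxter cohomology}

We recall the complex of \cite{CES}. For $w\in X^{n+1}$ and $1\le i\le n+1$, put
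\begin{align*}
\partial_i^0w&=\big(w_1,\dots,w_{i-1},{}^{w_i}(w_{i+1},\dots,w_{n+1})\big),\\
\partial_i^1w&=\big((w_1,\dots,w_{i-1})^{w_i},w_{i+1},\dots,w_{n+1}\big).
\end{align*}
The groups $\Z X^n$ with differential $\partial=\sum_i(-1)^{i-1}(\partial_i^1-\partial_i^0)$ have homology $H_n(X)$. For a function $f$ from $X^n$ to an abelian group $A$, put
\[D_if=f\circ\partial_i^1-f\circ\partial_i^0,\qquad \delta f=\sum_{i=1}^{n+1}(-1)^{i-1}D_if.\]
The cohomology of $\delta$ is denoted by $H^n(X,A)$.

For $f:X^2\to A$ write $f_i(w)=f(w_i,w_{i+1})$. If $\beta$ is a word in the $r_i$, let $c_f(\beta,w)$ be the sum of the values of $f$ on the pairs to which $r$ is applied while computing $\beta w$. The equation $\delta f=0$ says that $c_f(r_1r_2r_1,w)=c_f(r_2r_1r_2,w)$. Equivalently, $c_f(\beta,w)$ depends only on $w$ and the positive braid represented by $\beta$.

Thus weights are the $2$-cocycles with values in $\C^*$. Multiplying $d$ by a coboundary amounts to conjugating $R_d$ by $P\otimes P$ with $P$ diagonal, which we call \emph{diagonal similarity}. As in \cite{SS}, a weight is \emph{trivial} if it is a constant times a coboundary. The matrix $R_d$ is unitary if and only if $|d|=1$.

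\begin{definition}
A function $f$ on $X^n$ is \emph{balanced} if $D_if=0$ for all $i$. The \emph{sectors} of $(X,r)$ are the classes of the equivalence relation on $X^2$ generated by
\[p\sim{}^zp,\qquad p\sim p^z,\qquad (x^y,z)\sim(x,{}^yz),\qquad p\sim r(p),\]
where $p\in X^2$ and $x,y,z\in X$.
\end{definition}

Balanced functions are cocycles. For $n=2$, being balanced is the sufficient condition of \cite[Section 2.2]{SS}. A function $f$ on $X^2$ is constant on sectors if and only if it is balanced and $f\circ r=f$.

\begin{definition}
A function $t:X^2\to A$ is a \emph{twist} if for every $n\geq2$ there is $g_n:X^n\to A$ such that $t_i=g_n\circ r_i-g_n$ for all $i<n$.
\end{definition}

Twists form a group of cocycles which contains the coboundaries. If $A=\C^*$, the diagonal matrix with entries $g_n(w)$ intertwines the braid group representations of $R_d$ and $R_{dt}$ on $V^{\otimes n}$. This is a case of the t-equivalence of \cite{AG}; see also \cite{LPW}.

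\subsection{Derived racks and skew braces}\label{braces}

Let $(X,r)$ be non-degenerate and write $r^{-1}(x,y)=(\hat\sigma_x(y),\hat\tau_y(x))$. The maps $\hat\sigma_x$ are bijective. We use the following facts from \cite{Sol,LYZ}; see \cite{SV} for the language of skew braces.

The operation $x\op y=\sigma_y\hat\sigma_y^{-1}(x)$ makes $X$ a rack, the \emph{derived rack}. The group $\G=\langle\sigma_x:x\in X\rangle$ acts on it by automorphisms. Hence $\G$ acts on the set $\bar X$ of orbits of the group generated by the maps $x\mapsto x\op y$. We write $[x]$ for the orbit of $x$. If $r$ is involutive, then $x\op y=x$ and $\bar X=X$.

The structure group $G=\langle X\mid x\circ y=\sigma_x(y)\circ\tau_y(x)\rangle$ acts on $X$ by maps $\sigma_g$ extending the $\sigma_x$. It has a second group operation, for which
\[(G,+)=\langle X\mid x+y=y+(x\op y)\rangle .\]
Each $\lambda_g(h)=-g+g\circ h$ is an automorphism of $(G,+)$, and it sends the generator $x$ to $\sigma_g(x)$. The rack operation extends to a right action $x\op g$ of $(G,+)$ on $X$, and $\sigma_g(x\op h)=\sigma_g(x)\op\lambda_g(h)$.

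Let $N$ be the order of the subgroup of $\mathrm{Sym}(X)^2$ generated by the pairs $(\sigma_x,\hat\sigma_x)$. If $r$ is involutive, then $N=|\G|$.

\section{$R$-matrices associated to arbitrary finite solutions}\label{all}

Real functions on $X^n$ carry the standard inner product. Let $I_n$ be the space of functions $g$ such that $g(w^z)=g(w)$ for all $w,z$. Let $\Pi_n$ be the orthogonal projection onto $I_n$.

\begin{lemma}\label{average}
If $f:X^2\to\R$ is a cocycle, then $f-\Pi_2f$ is a twist.
\end{lemma}

\begin{proof}
Put $P_ng(w)=|X|^{-1}\sum_zg(w^z)$. Since $(w,z)\mapsto({}^wz,w^z)$ is a bijection,
\[|X|^{-1}\sum_{w,z}\big(g(w^z)-g(w)\big)^2=2\langle(1-P_n)g,g\rangle .\]
It follows that $\ker(1-P_n)=I_n=\ker(1-P_n^*)$. So $1-P_n$ has image $I_n^\perp$ and is invertible on this space. By the Cayley-Hamilton theorem there is a polynomial $Q_n$ with
\[1-\Pi_n=Q_n(P_n)(1-P_n).\]

We claim that $\Pi_n(f_i)=(\Pi_2f)_i$ for $i<n$. The letters $i,i+1$ of $w^z$ form the pair $(w_i,w_{i+1})^{z'}$ for some letter $z'$, so $(\Pi_2f)_i\in I_n$. It remains to show that $h_i\in I_n^\perp$ for $h\in I_2^\perp$.

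On functions of the last $m$ letters, $P_n$ acts as $P_m$. As $I_m^\perp$ is the image of $1-P_m$, we may therefore assume that $i=1$. For $g\in I_n$ put $\bar g(p)=\sum_{v\in X^{n-2}}g(p,v)$. The substitution $(z',v')=({}^vz,v^z)$ is bijective, so
\[|X|\,\bar g(p)=\sum_{v,z}g\big((p,v)^z\big)=\sum_{z',v'}g(p^{z'},v')=|X|\,P_2\bar g(p).\]
Hence $\bar g\in I_2$, and $\langle h_1,g\rangle=\langle h,\bar g\rangle=0$. This proves the claim.

Now put $F(w)=|X|^{-1}\sum_zc_f(r_1\cdots r_n,(w,z))$. Evaluate $c_f$ at $(w,z)$ on both sides of the braid identity in \eqref{slide}, and average over $z$. We obtain
\[f_i+F\circ r_i=F+P_nf_i .\]
By \eqref{slide}, $P_n$ commutes with composition by $r_i$. Therefore, with $g_n=-Q_n(P_n)F$,
\[(f-\Pi_2f)_i=Q_n(P_n)(1-P_n)f_i=g_n\circ r_i-g_n\qquad(i<n).\qedhere\]
\end{proof}

\begin{lemma}\label{half}
If $f:X^2\to\R$ is balanced, then $f\circ r-f$ is a twist.
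\end{lemma}

\begin{proof}
Let $\Delta$ be the positive half twist on $n$ strands, and put $g_n(w)=c_f(\Delta,w)$. The braid identity $\Delta r_i=r_{n-i}\Delta$ gives
\[f_i(w)+g_n(r_iw)=g_n(w)+f_{n-i}(\Delta w).\]
We also have $\Delta=\Delta'r_i$, where $\Delta'$ is the half twist on $n-1$ strands with the $i$-th strand doubled. While $\Delta'$ is applied to $r_iw$, the pair $r(w_i,w_{i+1})$ travels as a unit to the positions $n-i,n-i+1$. It undergoes only changes of the form $p\mapsto p^z$ and $p\mapsto{}^zp$, and these preserve $f$. Hence $f_{n-i}(\Delta w)=(f\circ r)_i(w)$, and the result follows.
\end{proof}

\begin{proposition}\label{split}
Every cocycle $f:X^2\to\R$ is the sum of a twist and a function constant on sectors.
\end{proposition}

\begin{proof}
The real twists form a linear subspace $T_\R$ of the space of cocycles. Let $u$ be the unique element of least norm in $f+T_\R$.

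By Lemma \ref{average}, $\Pi_2u$ lies in the same coset, and its norm is at most that of $u$. Thus $\Pi_2u=u$, which means that $D_3u=0$. The mirror image of this argument, with ${}^zw$ in place of $w^z$, gives $D_1u=0$. Since $\delta u=0$, we also get $D_2u=0$.

By Lemma \ref{half}, $u\circ r$ lies in $f+T_\R$. It has the same norm as $u$, so $u\circ r=u$.
\end{proof}

\begin{theorem}\label{general}
Let $(X,r)$ be any finite solution, and let $s$ be the number of its sectors. Let $W$ be the group of weights, $T\subseteq W$ the group of twists, and $S\cong(\C^*)^s$ the group of functions $X^2\to\C^*$ which are constant on sectors.
\begin{itemize}
\item[1.] There is a finite subgroup $E$ of $W$ such that $W=EST$.
\item[2.] The group $W/T$ is the direct product of $(\C^*)^s$ and a finite group.
\item[3.] There are only finitely many cosets $dT$ for which $R_d$ has a given spectrum.
\end{itemize}
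In particular, if $s=1$, the matrices $R_d$ fall into finitely many classes up to scalars and equivalence of all braid group representations. If $s>1$, there are infinitely many unitary $R_d$, none similar to a scalar multiple of another.
\end{theorem}

\begin{proof}
We have $W=\mathrm{Hom}(\Lambda,\C^*)$, where $\Lambda=\Z X^2/\partial(\Z X^3)$. Write $\Lambda$ as the direct sum of a free group and a finite group. Then $W=W_0\times E$, where $E$ is finite and $W_0$ consists of the exponentials of complex cocycles. Proposition \ref{split}, applied to real and imaginary parts, gives $W_0\subseteq ST$. This proves 1.

Let $C$ be a cycle of the permutation $r$, of length $\ell$. It lies in one sector, and the product of the values of a twist over $C$ is $1$. So an element of $S\cap T$ takes an $\ell$-th root of unity as its value on $C$. Hence $S\cap T$ is finite and $ST/T\cong(\C^*)^s$. This subgroup of $W/T$ is divisible and has finite index, which proves 2.

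Let $d=eqt$ with $e\in E$, $q\in S$ and $t\in T$, and let $q_C$ be the value of $q$ on $C$. On the span of $C$, the characteristic polynomial of $R_d$ is
\[\xi^\ell-q_C^\ell\prod_{p\in C}e(p).\]
Thus the spectrum leaves finitely many possibilities for $e$ and $q$, which proves 3.

The assertion for $s=1$ follows from 1. If $s>1$, let $d$ equal $1$ on one sector and $\zeta$ elsewhere, where $|\zeta|=1$. Then $\zeta$ is a ratio of two eigenvalues of $R_d$. A matrix has only finitely many such ratios, so the last assertion follows.
\end{proof}

\section{$R$-matrices associated to involutive solutions}\label{inv}

We first show that an involutive solution fixes some pair. This is immediate for non-degenerate solutions. In general we use an elementary bound on automorphism groups of tournaments; sharper bounds go back to \cite{GM}.

\begin{lemma}\label{fixed}
If $(X,r)$ is involutive, then $r(p)=p$ for some $p\in X^2$.
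\end{lemma}

\begin{proof}
We show by induction that a subgroup $H\le\mathrm{Sym}(n)$ of odd order satisfies $|H|\le4^{n-1}/n$. This holds for $n=1$. If $H$ preserves a partition into non-empty sets of sizes $a$ and $b$, then $|H|\le4^{n-2}/(ab)\le4^{n-1}/n$.

Suppose that $H$ is transitive, so that $n=2m+1$ with $m\geq1$. No element of $H$ interchanges two points. Choosing one of each two opposite orbits on ordered pairs of distinct points, we get an $H$-invariant tournament. Every vertex has $m$ successors and $m$ predecessors, and its stabiliser preserves these two sets. Hence
\[|H|\le n(4^{m-1}/m)^2\le4^{n-1}/n.\]

Since $r$ is involutive, the maps $r_i$ define an action of $\mathrm{Sym}(n)$ on $X^n$. The stabiliser of a word has order at least $n!/|X|^n$, which exceeds $4^n$ for large $n$. It then has even order and contains an involution. This involution is conjugate to $(1\,2)(3\,4)\cdots(2j-1\;2j)$ for some $j\geq1$. So $r_1r_3\cdots r_{2j-1}$ fixes a word, and $r$ fixes the first two letters of that word.
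\end{proof}

\begin{theorem}\label{involutive}
Let $(X,r)$ be a finite involutive solution, possibly degenerate. The following are equivalent:
\begin{itemize}
\item[1.] $(X,r)$ has a non-trivial weight.
\item[2.] $(X,r)$ has more than one sector.
\item[3.] $r\ne\mathrm{id}$.
\end{itemize}
If they hold, then for every $q\in\C^*\setminus\{\pm1\}$ the function
\[d(p)=q\ \text{ if }r(p)=p,\qquad d(p)=1\ \text{ otherwise},\]
is a weight, and $R_d$ is not similar to any scalar multiple of the permutation matrix of $r$. It is unitary when $|q|=1$.
\end{theorem}

\begin{proof}
If $r=\mathrm{id}$, the cocycle equation reads $d(x,y)=d(y,z)$. Every weight is then constant, so 1 and 2 both fail.

Let $r\neq\mathrm{id}$. We check that the set of fixed pairs is a union of sectors. Put $w=(x,y,z)$. By \eqref{slide}, $r_1$ fixes $w$ if and only if $r_2$ fixes $r_1r_2w$. So $(x,y)$ is fixed if and only if $(x,y)^z$ is fixed. The relation $p\sim{}^zp$ is treated symmetrically, and the relation $p\sim r(p)$ is clear. Finally, $(x^y,z)$ is fixed if and only if $r_1r_2r_1w=w$, and $(x,{}^yz)$ is fixed if and only if $r_2r_1r_2w=w$. These conditions coincide.

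By Lemma \ref{fixed}, both fixed and non-fixed pairs occur. This gives 2 and shows that $d$ is a weight. The matrix $R_d^2$ has the distinct eigenvalues $q^2$ and $1$, whereas a scalar multiple of an involution has scalar square. This gives 1 and the remaining assertions.
\end{proof}

A non-degenerate solution with $|X|>1$ is never the identity map. So the question in \cite[Section 7]{SS} has a positive answer, with no condition on the multipermutation level.

\section{$R$-matrices associated to non-degenerate solutions}\label{nondeg}

Throughout this section $(X,r)$ is non-degenerate.

\subsection{Betti numbers}

Recall from \cite{CES} that a word $w\in X^n$ determines a labelling of the edges of the cube $[0,1]^n$ by elements of $X$, with the following properties.
\begin{itemize}
\item The path from the origin in the directions $1,2,\dots,n$ reads $w$.
\item In a square with directions $i<j$, if the path ``$i$ then $j$'' reads $(x,y)$, then the path ``$j$ then $i$'' reads $r(x,y)$.
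\item The facet whose $i$-th coordinate is $\varepsilon$ is the cube of $\partial_i^\varepsilon w$.
\end{itemize}

\begin{lemma}\label{corner}
Fix a vertex of the cube. The map sending $w$ to the labels of the $n$ edges at this vertex is a bijection $X^n\to X^n$.
\end{lemma}

\begin{proof}
At the origin the labels are $a_j=\sigma_{w_1}\cdots\sigma_{w_{j-1}}(w_j)$, and the assertion is clear. Since $r$ is bijective and non-degenerate, any two adjacent sides of a square can be labelled arbitrarily, and they determine the other two labels.

Now move to a neighbouring vertex along an edge with label $c$. This label is kept. Every other label is replaced by the label on the opposite side of a square containing that edge. For fixed $c$ each such replacement is a bijection of $X$. The lemma follows by induction on the distance from the origin.
\end{proof}

In the coordinates $a_j$, the map $\partial_i^0$ deletes $a_i$, and
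\begin{equation}\label{faces}
\partial_i^1(a_1,\dots,a_n)=\big(\hat\sigma_{a_i}^{-1}a_1,\dots,\hat\sigma_{a_i}^{-1}a_{i-1},\,\sigma_{a_i}^{-1}a_{i+1},\dots,\sigma_{a_i}^{-1}a_n\big).
\end{equation}
Up to conventions, this is the passage to the birack complex in \cite{LV}. The next identity is in the spirit of the Bochner method and of its combinatorial form due to Garland \cite{Garland}.

\begin{proposition}\label{bochner}
For $n\ge1$ and $f:X^n\to\R$,
\[2\|\delta f\|^2+2\|\delta^*f\|^2=\|D_1f\|^2+\sum_{i=1}^n\|D_if-D_{i+1}f\|^2+\|D_{n+1}f\|^2 .\]
\end{proposition}

\begin{proof}
Put $U_i^\varepsilon f=f\circ\partial_i^\varepsilon$. The adjoint of $U_i^\varepsilon$ sums over the fibres of $\partial_i^\varepsilon$. Fix $i<j\le n+1$ and $\varepsilon,\eta\in\{0,1\}$. Describe cubes by their labels at a vertex whose $i$-th coordinate is $\varepsilon$ and whose $j$-th coordinate is $\eta$, as Lemma \ref{corner} allows. Then $\partial_i^\varepsilon$ and $\partial_j^\eta$ simply delete the $i$-th and the $j$-th label.

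Hence, for $b\in X^n$, the map $\partial_j^\eta$ is a bijection from $\{w:\partial_i^\varepsilon w=b\}$ onto $\{w':\partial_i^\varepsilon w'=\partial_{j-1}^\eta b\}$. This says that $(U_i^\varepsilon)^*U_j^\eta=U_{j-1}^\eta(U_i^\varepsilon)^*$. Therefore $D_i^*D_j=D_{j-1}D_i^*$, and
\begin{equation}\label{commute}
\langle D_if,D_jf\rangle=\langle D_i^*f,D_{j-1}^*f\rangle\qquad(i<j).
\end{equation}
Consequently
\begin{align*}
\|\delta f\|^2&=\sum_{i=1}^{n+1}\|D_if\|^2-2\sum_{1\le i\le l\le n}(-1)^{i+l}\langle D_i^*f,D_l^*f\rangle\\
&=\sum_{i=1}^{n+1}\|D_if\|^2-\|\delta^*f\|^2-\sum_{i=1}^n\|D_i^*f\|^2 .
\end{align*}
By \eqref{commute} with $j=i+1$, we have $\|D_i^*f\|^2=\langle D_if,D_{i+1}f\rangle$. Substituting this gives the identity.
\end{proof}

\begin{theorem}\label{betti}
Let $(X,r)$ be a finite non-degenerate solution and let $n\geq1$. Every class in $H^n(X,\R)$ contains exactly one balanced function. The balanced functions are precisely the functions
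\[w\mapsto Q([a_1],\dots,[a_n]),\qquad a_j=\sigma_{w_1}\cdots\sigma_{w_{j-1}}(w_j),\]
where $Q$ is a $\G$-invariant function on $\bar X^n$. In particular, the rank of $H_n(X)$ is the number of orbits of $\G$ on $\bar X^n$.
\end{theorem}

\begin{proof}
In a complex of finite-dimensional inner product spaces, each cohomology class contains exactly one $f$ with $\delta f=0$ and $\delta^*f=0$. By Proposition \ref{bochner}, these two equations hold if and only if all $D_if$ vanish.

For $c\in X$ and $0\le i\le n$, let $\rho_i(c)$ apply $\hat\sigma_c$ to $a_1,\dots,a_i$ and $\sigma_c$ to $a_{i+1},\dots,a_n$. By \eqref{faces}, a function is balanced if and only if it is invariant under all $\rho_i(c)$. For $i\geq1$, the permutation $\rho_{i-1}(c)\rho_i(c)^{-1}$ replaces $a_i$ by $a_i\op c$ and fixes the other coordinates. These permutations and the $\rho_0(c)$ generate the same group as all the $\rho_i(c)$. Invariance under the former means that the function depends only on the $[a_i]$. Invariance under the $\rho_0(c)$ is invariance under $\G$.
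\end{proof}

By \cite{EG}, the real cohomology of the derived rack in degree $n$ is the space of all functions on $\bar X^n$. So the real cohomology of $(X,r)$ is the $\G$-invariant part of that of its derived rack.

\subsection{Torsion}

We show that the complexes of $(X,r)$ and of its derived rack have a common finite covering. Such coverings of rack spaces, and their monoid structure, were studied by Clauwens \cite{Clauwens}. We use one result on racks \cite[Corollary 4.3]{EG}: a prime occurring in the torsion of the integral (co)homology of a finite rack divides the order of the group generated by its translations.

\begin{theorem}\label{torsion}
Let $(X,r)$ be a finite non-degenerate solution. For every $n$, the torsion subgroup of $H_n(X)$ is annihilated by a power of $N$. If $r$ is involutive, it is annihilated by $|\G|$.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{braces}. Put $\hat\sigma_g(x)=\sigma_g(x)\op(-g)$ for $g\in G$. This agrees with the earlier definition on generators. It is an action of $(G,\circ)$, because $g\circ h=g+\lambda_g(h)$. The kernel $L$ of $g\mapsto(\sigma_g,\hat\sigma_g)$ has index $N$.

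An element $l\in L$ satisfies $\lambda_l=\mathrm{id}$ and $x\op l=x$ for all $x\in X$. So $l\circ g=l+g$ for all $g$, and $l$ is central in $(G,+)$. Hence $L$ is a normal subgroup for both operations, with the same cosets. The quotient $\Gamma=G/L$ inherits both operations and the actions $\sigma$ and $\op$.

Let $\tilde C$ be the cubical complex whose $n$-cubes are the pairs $(\gamma,w)\in\Gamma\times X^n$, with faces $(\gamma,\partial_i^0w)$ and $(\gamma\circ a_i,\partial_i^1w)$. This is an $N$-sheeted covering of the complex of $(X,r)$. The transfer $w\mapsto\sum_\gamma(\gamma,w)$ is a chain map, and its composite with the projection is multiplication by $N$.

Use the coordinates $b_j=\sigma_\gamma(a_j)$ on $\tilde C$. We have $\gamma\circ a_i=\gamma+b_i$ and $\sigma_{\gamma\circ a_i}=\sigma_\gamma\sigma_{a_i}$. So, by \eqref{faces}, $\partial_i^0$ deletes $b_i$, while
\[\partial_i^1(\gamma;b_1,\dots,b_n)=(\gamma+b_i;\,b_1\op b_i,\dots,b_{i-1}\op b_i,\,b_{i+1},\dots,b_n).\]
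Thus $\tilde C$ is also a regular covering of the rack complex of $(X,\op)$. Its deck group is $(\Gamma,+)$, acting on $\gamma$ by left translation.

For $c\in X$ put $h(\gamma;b)=(\gamma;c\op\gamma,b)$. Then $\partial_{i+1}^\varepsilon h=h\partial_i^\varepsilon$ for $i\geq1$. Also $\partial_1^0h=\mathrm{id}$ and $\partial_1^1h(\gamma;b)=(c+\gamma;b)$. So translation by $c$ is chain homotopic to the identity, and the deck group acts trivially on $H_n(\tilde C)$. It follows that $H_n(\tilde C)\otimes\Z[1/N]$ is isomorphic to the rack homology of $(X,\op)$ over $\Z[1/N]$.

The group generated by the rack translations is a quotient of $(\Gamma,+)$. By the result quoted above, $H_n(\tilde C)\otimes\Z[1/N]$ is therefore torsion-free. The transfer embeds $H_n(X)\otimes\Z[1/N]$ in it, which proves the first assertion.

Now let $r$ be involutive. The rack is then trivial and its differential is zero, so its homology is free. The geometric realisation $B$ of its complex is the James reduced product of a wedge of $|X|$ circles. This is a connected topological monoid with fundamental group $\Z^X$. The realisation $\tilde B$ of $\tilde C$ is a connected finite covering of $B$. So it is also an $H$-space with free abelian fundamental group of rank $|X|$.

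For either space, multiply loops representing a basis of the fundamental group with the projection from the common universal cover $U$. This gives a map from $(S^1)^{|X|}\times U$ which is an isomorphism on all homotopy groups. Hence $H_n(\tilde C)\cong H_n(B)$ is free. The transfer therefore kills the torsion of $H_n(X)$, and so does multiplication by $N=|\G|$.
\end{proof}

\subsection{Application to $R$-matrices}

\begin{corollary}\label{weights}
Let $(X,r)$ be a finite non-degenerate solution, and let $k$ be the number of orbits of $\G$ on $\bar X\times\bar X$. There is an integer $M$ dividing a power of $N$ such that the weights of $(X,r)$ are exactly the functions
\[d(x,y)=Q\big([x],[\sigma_x(y)]\big)\;e(x,y)\;\frac{\alpha(x)\alpha(y)}{\alpha(\sigma_x(y))\,\alpha(\tau_y(x))}.\]
Here $Q:\bar X\times\bar X\to\C^*$ is $\G$-invariant, $\alpha:X\to\C^*$ is arbitrary, and $e$ is a weight with $e^M=1$. If $r$ is involutive, one may take $M=|\G|$.

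The group of weights modulo diagonal similarity is the product of $(\C^*)^k$ and a finite group. There are infinitely many weights modulo trivial ones if and only if the derived rack has more than one orbit.
\end{corollary}

\begin{proof}
By Theorems \ref{betti} and \ref{torsion}, $H_2(X)=\Z^k\oplus K$, where $K$ is finite and is annihilated by such an $M$. As $\C^*$ is divisible,
\[H^2(X,\C^*)=\mathrm{Hom}(H_2(X),\C^*)=(\C^*)^k\times\mathrm{Hom}(K,\C^*).\]
Classes in the first factor are exponentials of classes in $H^2(X,\C)$. By Theorem \ref{betti}, they have representatives of the form $Q([x],[\sigma_x(y)])$. A class in the second factor is a homomorphism from $H_2(X)$ to the $M$-th roots of unity. The $2$-cycles form a direct summand of $\Z X^2$, so this homomorphism extends to a cocycle $e$ with $e^M=1$. Conversely, each of the three displayed factors is a weight.

The constants contribute a one-dimensional subtorus of $(\C^*)^k$. Finally, $k=1$ if and only if $|\bar X|=1$, because the diagonal of $\bar X\times\bar X$ is $\G$-invariant.
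\end{proof}

For an indecomposable non-degenerate involutive solution, $k$ is the rank of the transitive group $\G$. In particular, let $X=\{x+ax:a\in A\}$ be the solution attached in \cite[Section 5]{SS} to a finite brace $A$ generated by $x$. Then $k$ is the number of double cosets in $(A,\circ)$ of the subgroup $\{a\in A:ax=0\}$.

We have not computed the finite groups in Theorem \ref{general} and Corollary \ref{weights} in general. The following question also remains open. The answer is positive for involutive solutions by Theorem \ref{involutive}, and for non-degenerate ones by Corollary \ref{weights}.

\begin{question}
Let $(X,r)$ be a finite solution with one sector. Must it have only finitely many weights modulo trivial ones?
\end{question}

\section{Concrete examples}\label{ex}

\begin{example}
Let $X=\Z/4\Z$ and $r(x,y)=(y+(-1)^x,\,x+(-1)^y)$. This is the four-element solution of \cite[Section 4.2]{SS}, with $[i,j]$ written as $i+2j$. Here $\G$ is the group of translations, so $k=4$. For every $F:\Z/4\Z\to\C^*$, the weight
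\[d(x,y)=F\big(y-x+(-1)^x\big)\]
gives a $16\times16$ $R$-matrix. The three-parameter family of \cite{SS} is the case $F(0)=F(2)$. By Corollary \ref{weights}, four is the exact number of parameters up to diagonal similarity.
\end{example}

\begin{example}
Let $X$ be a finite module over $\Z[u^{\pm1},v^{\pm1}]$, and let
\[r(x,y)=\big((1-uv)x+vy,\,ux\big)\]
be the Alexander solution. Then $x\op y=uvx+(1-uv)y$, so $\bar X=X/(1-uv)X$. The group $\G$ acts on $\bar X$ through multiplication by powers of $v$. The $n$-th Betti number is therefore the number of orbits of $v$ on $\bar X^n$. There are finitely many weights modulo trivial ones exactly when $1-uv$ is invertible on $X$.
\end{example}

\begin{example}
The value $M=|\G|$ in Corollary \ref{weights} cannot be lowered in general. Let $X=\Z/m\Z\cup\{*\}$ with $m\geq2$. Put $r(x,y)=(y+1,x-1)$ on $\Z/m\Z$, and let $r$ be the flip on pairs containing $*$. Then $|\G|=m$. Let $\zeta$ be a primitive $m$-th root of unity, and put
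\[e(x,*)=\zeta^x,\qquad e(*,x)=\zeta^{-x}\qquad(x\in\Z/m\Z),\]
with $e=1$ elsewhere. This is a weight. For instance, on the word $(x,*,y)$ both sides of the cocycle equation equal $\zeta^{x-y-1}$, and on $(x,y,*)$ both equal $\zeta^{x+y}$.

The ratio $d(1,*)/d(0,*)$ equals $1$ for balanced weights and for coboundaries, and it equals $\zeta$ for $e$. So $e$ has order exactly $m$ modulo these weights. The bound $|\G|$ in Theorem \ref{torsion} is thus attained in degree $2$.
\end{example}

\begin{example}
Theorem \ref{betti} fails for degenerate solutions. Let $X$ be the disjoint union of non-empty sets $Y$ and $Z$. Let $r$ be the identity on $Y^2$ and $Z^2$, and the flip on mixed pairs. The balanced functions on $X^2$ are those constant on each of $Y^2$, $Z^2$, $Y\times Z$ and $Z\times Y$. They have four parameters, and there are three sectors.

On the other hand, take any $a,b,c\in\C^*$ and any $t:Y\times Z\to\C^*$. Then
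\[d|_{Y^2}=a,\qquad d|_{Z^2}=b,\qquad d(y,z)=t(y,z),\qquad d(z,y)=c/t(y,z)\]
defines a weight. Every coboundary equals $1$, since $r$ only permutes the letters of a pair. So there are at least $|Y||Z|+3$ parameters up to diagonal similarity. By Theorem \ref{general}, exactly three remain modulo twists. Thus twists cannot be replaced by coboundaries in that theorem, even if all balanced weights are allowed.
\end{example}

\end{document}
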